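\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\wmob}{\operatorname{wmob}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\wmc}{\operatorname{wmc}}
\newcommand{\Fl}{\operatorname{Fl}}
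\newcommand{\Gr}{\operatorname{Gr}}

\title{Adapted Polarizations and Three Counterexamples\\
for the Mobility of Cycle Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mobility of a cycle class measures how many general points lie on effective
cycles representing its multiples.  For divisors it is the volume.  We show that
three basic properties of the volume of divisors fail for mobility in
codimension two.  On the point--hyperplane incidence variety of \(\PP^4\) there
are big classes with
\[
 \mob(\alpha_\eps)\geq35\,\eps^3,\qquad
 \hvol(\alpha_\eps)\leq280\,\eps^{7/2}.
\]
Thus mobility is not bounded by any multiple of Lehmann's
intersection-theoretic volume, which answers his main question negatively.  On
\(\PP^5\times\PP^2\) there is a big class with infinitely many Zariski
decompositions, which answers the uniqueness question of Fulger and Lehmann.  On
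suitable partial flag varieties mobility is not log concave, which disproves a
conjecture of Lehmann and separates mobility from weighted mobility.  The upper
bounds for mobility come from measuring each irreducible component of a cycle in
its own polarization.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Algebraic cycles; mobility; volume; Zariski decomposition; flag varieties;
Khovanskii--Teissier inequalities.
\medskip

\section{Introduction}

Divisors provide the model.  Let \(L\) be a big divisor on a smooth complex
projective variety \(X\) of dimension \(n\).  General points impose independent
conditions on a linear system, so
\[
 \vol(L)=\limsup_{M\to\infty}\frac{h^0(X,ML)}{M^n/n!}
\]
is the growth rate of the number of general points on a member of \(|ML|\).
Three facts govern this function.  By Fujita approximation, it is computed by
self-intersections of nef classes on birational models
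\cite[Section~11.4]{Lazarsfeld}.  It is log concave.  Finally, the class of
\(L\) is uniquely the sum of a movable class of the same volume and a
pseudoeffective class \cite[Proposition~5.3]{FL}.

Following a proposal of Debarre, Ein, Lazarsfeld and Voisin \cite{DELV},
Lehmann \cite{Lehmann} extended the point count to a class \(\alpha\) of any
codimension \(c\).  If \(\mc(\alpha)\) is the largest number of general points
lying on an effective cycle of class \(\alpha\), the \emph{mobility} is
\[
 \mob(\alpha)=\limsup_{M\to\infty}\frac{\mc(M\alpha)}{M^{n/c}/n!}.
\]
He also defined a weighted mobility \(\wmob\) and an intersection-theoretic
volume \(\hvol\), and proved \(\hvol\leq\mob\).  For curve classes, Lehmann and
Xiao \cite{LXcurves}, continuing \cite{Xiao}, proved
\[
 \hvol=\wmob,\qquad \hvol\leq\mob\leq n!\,\hvol .
\]
They reduced the equality \(\mob=\hvol\) for curves to powers of ample classes,
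where it extends a conjecture of D.~Perrin on space curves \cite{DPerrin}.
For curves, \(\hvol\) is log concave and has unique Zariski decompositions
\cite{LXconvex}.  In every codimension, Fulger and Lehmann \cite{FL} proved that
Zariski decompositions with respect to mobility exist.

The three facts about divisors lead to three problems.
\begin{itemize}
\item Is \(\mob=\hvol\)?  This is the main question of
\cite[Question~1.10]{Lehmann}, where it is also suggested that \(\hvol\) may
need a broader definition in intermediate codimension.
\item Is the Zariski decomposition of a big class unique?  Fulger and Lehmann
single this out as the main unresolved question of their theory
\cite[Section~1]{FL}.
\item Is mobility log concave, that is, does
\begin{equation}\label{eq:logconcave}
 \mob(\alpha+\beta)^{c/n}\geq\mob(\alpha)^{c/n}+\mob(\beta)^{c/n}
\end{equation}
hold for pseudoeffective \(\alpha,\beta\)?  This is
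\cite[Conjecture~5.8]{Lehmann} and \cite[Conjecture~4.5]{FL}.
\end{itemize}
To our knowledge all three have remained open.  We answer each of them
negatively, in codimension two and on a rational homogeneous variety.

Let \(H_1,H_2\) be the two hyperplane classes on the seven-dimensional incidence
variety in \(\PP^4\times(\PP^4)^*\).  For
\(\alpha_\eps=(H_1+\eps H_2)(\eps H_1+H_2)\), Theorem~\ref{thm:volume} gives
\begin{equation}\label{eq:introA}
 \boxed{\hvol(\alpha_\eps)\leq280\,\eps^{7/2},\qquad
 \min\{\mob(\alpha_\eps),\wmob(\alpha_\eps)\}\geq35\,\eps^3.}
\end{equation}
There are similar examples in every codimension \(c\geq2\).  On
\(\PP^5\times\PP^2\), Theorem~\ref{thm:zariski} shows that
\begin{equation}\label{eq:introB}
 \boxed{\mob(H_1^2+H_1H_2+sH_2^2)\ \text{is independent of \(s\) for large \(s\)},}
\end{equation}
although all these classes are big and movable.  For every \(m\geq3\) and
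\(\eta>0\), Theorem~\ref{thm:concavity} produces a flag variety and big classes
\(\alpha_1,\dots,\alpha_m\) of codimension two with
\begin{equation}\label{eq:introC}
 \boxed{\mob(\alpha_i)\geq1,\qquad
 \mob\Bigl(\sum\alpha_i\Bigr)^{2/n}\leq2+\eta,\qquad
 \wmob\Bigl(\sum\alpha_i\Bigr)^{2/n}\geq m.}
\end{equation}
In particular, no two of the functions \(\hvol,\mob,\wmob\) coincide.

Four ingredients enter the proofs.
\begin{enumerate}
\item Complete intersections of ample divisors from different rays give the
lower bounds.
\item The reverse Khovanskii--Teissier inequality \cite{LXcorr,JiangLi} bounds
the volume of a nef class on any model of the incidence variety by its degrees
along the two fibrations.
\item Specializing points to a hyperplane, as in the Horace method
\cite{Hirschowitz}, bounds the point count in terms of any one polarization.
The constant is uniform in the polarization and, asymptotically, only
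exponential in \(n\).
\item The Hodge index theorem restricts the classes of irreducible subvarieties
\cite{Debarre,Huh,NPerrin}.  It allows us to choose a separate polarization for
each component of a cycle.
\end{enumerate}

Reducibility is what drives \eqref{eq:introB} and \eqref{eq:introC}.  The classes
involved violate the Hodge inequalities, so every cycle representing one of
their multiples breaks into pieces, and no piece can use the whole class.  An
ordinary point is covered by a single piece.  Multiplicities, on the other hand,
add over all the pieces, and this accounts for the gap between \(\mob\) and
\(\wmob\).

\section{Conventions and the mobility count}

We work over \(\C\).  Let \(X\) be smooth and projective of dimension \(n\), and
let \(N^c(X)\) be the real space of numerical classes of codimension \(c\), where
\(1\leq c<n\).  Write \(\beta\preceq\alpha\) when \(\alpha-\beta\) is
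pseudoeffective.  A class is \emph{big} if it is interior to the pseudoeffective
cone.  For a nef divisor class \(B\), put \(\vol(B)=B^n\).  References to
numbered statements in \cite{Lehmann,FL} follow the arXiv versions.

Effective cycles of bounded degree are parametrized by projective Chow varieties
\cite[Section~I.3]{Kollar}.  Hence the \(b\)-tuples of points that lie on an
effective cycle of a given class, or of at most a given degree, form a closed
subset of \(X^b\).  For an effective integral class \(\alpha\), the number
\(\mc(\alpha)\) is therefore the largest \(b\) such that \emph{every}
\(b\)-tuple lies on an effective cycle of class \(\alpha\).  We put \(\mc(0)=0\).

Let \(\wmc(\alpha)\) be the largest \(b\) for which there is an integer
\(\mu>0\) such that, for general \(b\)-tuples, some effective cycle of class
\(\mu\alpha\) has multiplicity at least \(\mu\) at each of the points.  Set
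\[
 \wmob(\alpha)=\limsup_{M\to\infty}\frac{\wmc(M\alpha)}{M^{n/c}},\qquad
 \hvol(\alpha)=\sup\{A^n:\ \phi_*(A^c)\preceq\alpha\}.
\]
The supremum is over birational morphisms \(\phi:Y\to X\) and big and nef
\(\R\)-Cartier classes \(A\) on \(Y\).  By \cite{Lehmann}, the functions
\(\mob,\wmob,\hvol\) extend to continuous functions on \(N^c(X)\), homogeneous of
degree \(n/c\) and positive exactly on the big cone.

The movable cone is the closed cone generated by members of irreducible families
that dominate \(X\).  A \emph{Zariski decomposition} of a big class \(\alpha\) is
an expression \(\alpha=P+N\) with \(P\) movable, \(N\) pseudoeffective and
\(\mob(P)=\mob(\alpha)\) \cite[Definition~1.3]{FL}.

We use two inequalities for nef classes on an irreducible projective variety of
dimension \(d\).  The Khovanskii--Teissier inequality
\cite[Section~1.6]{Lazarsfeld} is
\begin{equation}\label{eq:KT}
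 (A\,B\,D_3\cdots D_d)^2\geq(A^2D_3\cdots D_d)(B^2D_3\cdots D_d).
\end{equation}
Its reverse form, proved in \cite{LXcorr} and \cite[Theorem~1.1]{JiangLi}, states
that for \(1\leq k<d\),
\begin{equation}\label{eq:rKT}
 (A^d)(B^kC^{d-k})\leq\binom dk(B^kA^{d-k})(A^kC^{d-k}).
\end{equation}

By a \emph{flag variety} we mean a rational homogeneous variety \(G/P\),
including products of projective spaces.  The following facts are standard
\cite{Kleiman,Brion}.  The Schubert classes of complementary dimensions form dual
bases, and a class is pseudoeffective exactly when it has nonnegative degree on
all Schubert varieties of complementary dimension.  Hence integral
pseudoeffective classes are effective, only finitely many of them lie below a
given class, and \(\mc\) and \(\mob\) are monotone for \(\preceq\).  Every
effective class is movable, by translation.  The nef cone is generated by the
Schubert divisors \(H_1,\dots,H_m\), and their positive integral combinations are
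very ample.

\begin{lemma}[Splitting the count]\label{lem:split}
Let \(\Sigma\) be a finite set of finite sequences of effective integral
classes.  Suppose that every effective cycle of class \(\gamma\) is a sum
\(Z_1+\dots+Z_k\) of effective cycles with \(([Z_1],\dots,[Z_k])\in\Sigma\).
Then
\[
 \mc(\gamma)\leq\max_{(\gamma_1,\dots,\gamma_k)\in\Sigma}\ \sum_j\mc(\gamma_j).
\]
\end{lemma}

\begin{proof}
This is a form of \cite[Section~4]{Lehmann}.  Put \(b=\mc(\gamma)\).  For
\(I\subset\{1,\dots,b\}\), let \(T(\delta,I)\subset X^b\) be the closed set of
tuples whose points with indices in \(I\) lie on an effective cycle of class
\(\delta\).  Then \(X^b\) is covered by the finitely many closed sets
\(\bigcap_jT(\gamma_j,I_j)\), where \((\gamma_j)\in\Sigma\) and the possibly
empty sets \(I_j\) partition \(\{1,\dots,b\}\).  Since \(X^b\) is irreducible,
one of them is all of \(X^b\).  For that one, \(|I_j|\leq\mc(\gamma_j)\) for
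every \(j\).
\end{proof}

\section{Lower bounds from complete intersections}

For a single power of an ample class, the next two bounds are due to Lehmann
\cite{Lehmann}, and we use the same constructions.  The first also follows from
an inequality announced by Chen \cite{Chen}.

\begin{lemma}[Mixed complete intersections]\label{lem:lower}
Let \(A_{li}\), for \(1\leq l\leq m\) and \(1\leq i\leq c\), be ample
\(\Q\)-classes with \(\vol(A_{li})\geq v\).  Put
\(\alpha_l=A_{l1}\cdots A_{lc}\).  Then
\[
 \mob(\alpha_l)\geq v,\qquad
 \wmob(\alpha_1+\dots+\alpha_m)\geq m^{n/c}v.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that all \(A_{li}\) are very ample divisors.

Fix \(l\) and a large integer \(t\).  Let \(\Gamma\) consist of
\(b=\min_ih^0((t-1)A_{li})\) general points.  They impose independent conditions
on each \(|(t-1)A_{li}|\).  Together with Serre vanishing on \(X\), this shows
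that the ideal sheaf \(\mathcal I_\Gamma\) is \(t\)-regular with respect to
\(A_{li}\).  Thus \(\mathcal I_\Gamma(tA_{li})\) is globally generated.  General
members of these \(c\) linear systems meet properly, in a cycle of class
\(t^c\alpha_l\) containing \(\Gamma\).  Hence
\(\mc(t^c\alpha_l)\geq b\geq(v-o(1))t^n/n!\), which is the first bound.

For the second, let \(m\) divide \(t+1\) and put \(b=\lfloor t^nv\rfloor\).  Blow
up \(b\) very general points and let \(E\) be the total exceptional divisor.  For
\(A=A_{li}\), the class \(tA-E\) is nef.  Indeed, this holds if the points are
chosen among the \(t^nA^n\) points of a transverse intersection of \(n\) members
of \(|tA|\), and nefness passes to very general members of a family.  Since
\(A-\delta E\) is ample for small \(\delta>0\), so is \((t+1)A-(1+\delta)E\).
Taking a convex combination with the nef class \((t+1)A\) shows that
\((t+1)A-E\) is ample.

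Choose \(q\) such that all \(q((t+1)A_{li}-E)\) are very ample.  For each \(l\),
intersect general members for \(i=1,\dots,c\) and push forward to \(X\).  The
result has class \(q^c(t+1)^c\alpha_l\) and multiplicity \(q^c\) at each point.
The sum over \(l\) has class \(\mu M\sum\alpha_l\) and multiplicity \(\mu\) at
each point, where
\[
 \mu=mq^c,\qquad M=(t+1)^c/m.
\]
For fixed \(\mu\), the existence of such a cycle is a constructible condition on
the points.  As \(\C\) is uncountable, one \(\mu\) serves for general
\(b\)-tuples.  Therefore \(\wmc(M\sum\alpha_l)\geq b\), and
\(b/M^{n/c}\to m^{n/c}v\) as \(t\to\infty\).
\end{proof}

\section{Volume on the incidence variety}

Let \(X_a\subset\PP^{a+1}\times(\PP^{a+1})^*\) be the variety of pairs consisting
of a point and a hyperplane through it.  It is a divisor of bidegree \((1,1)\)
and has dimension \(n=2a+1\).  Its hyperplane classes satisfy
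\[
 H_1^{a+2}=H_2^{a+2}=0,\qquad H_1^{a+1}H_2^a=H_1^aH_2^{a+1}=1.
\]
Consequently,
\begin{equation}\label{eq:incidence-volume}
 \vol(xH_1+yH_2)=\binom na(xy)^a(x+y)\qquad(x,y\geq0).
\end{equation}
Pairing both sides with \(H_1\) and \(H_2\) verifies the identity of curve classes
\begin{equation}\label{eq:lines}
 H_1^aH_2^a=H_1^{a+1}H_2^{a-1}+H_1^{a-1}H_2^{a+1}.
\end{equation}
The two classes on the right are lines in the fibers of the two projections.
Those fibers span only a hyperplane in each tangent space, but
\eqref{eq:lines} lets them control the remaining direction.

\begin{proposition}[Volume from fiber degrees]\label{prop:fibers}
Let \(c\geq2\) and \(a\geq2c-1\).  Let \(\phi:Y\to X_a\) be birational and let
\(A\) be a nef \(\R\)-Cartier class on \(Y\).  Omitting pullbacks, put
\[
 s_j=A^jH_1^{a+1}H_2^{a-j},\qquad s'_j=A^jH_2^{a+1}H_1^{a-j}
 \qquad(0\leq j\leq a).
\]
Then
\begin{equation}\label{eq:fibers}
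 A^n\leq(a+1)\binom na(s_cs'_c)^{a/c}\bigl(s_c^{1/c}+(s'_c)^{1/c}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
After resolving \(Y\) and using continuity, assume that \(Y\) is smooth and \(A\)
is ample.  Then \(s_j,s'_j>0\) and \(s_0=s'_0=1\).

Inequality \eqref{eq:rKT}, with \(B=H_1\), \(C=H_2\) and \(k=a+1\), gives
\[
 A^n\leq\binom na\,s_a\,(A^{a+1}H_2^a).
\]
The preimage in \(Y\) of a general line in \((\PP^{a+1})^*\) has class \(H_2^a\)
and is irreducible by Bertini's theorem.  On this \((a+1)\)-fold, apply
\eqref{eq:rKT} with \(B=H_2\), \(C=H_1\) and \(k=1\).  By \eqref{eq:lines},
\[
 A^{a+1}H_2^a\leq(a+1)\,s'_a\,(AH_1^aH_2^a)=(a+1)\,s'_a\,(s_1+s'_1).
\]
Thus
\begin{equation}\label{eq:threefactor}
 A^n\leq(a+1)\binom na\,s_as'_a\,(s_1+s'_1).
\end{equation}

By \eqref{eq:KT}, the sequence \(f(j)=\log s_j\) is concave, and \(f(0)=0\).
Hence
\[
 f(a)\leq\frac acf(c),\qquad f(1)\geq\frac1cf(c),\qquad
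 (c-1)f(a)\leq(a-1)f(c)-(a-c)f(1).
\]
Since \(a-2c+1\geq0\), the last two inequalities give
\[
 f(1)+f(a)\leq\frac{(a-1)f(c)-(a-2c+1)f(1)}{c-1}\leq\frac{a+1}c\,f(c).
\]
So \(s_a\leq s_c^{a/c}\) and \(s_1s_a\leq s_c^{(a+1)/c}\).  The same holds for
\(s'\).  Substitution in \eqref{eq:threefactor} proves \eqref{eq:fibers}.
\end{proof}

\begin{theorem}[Mobility is not comparable to volume]\label{thm:volume}
Let \(c\geq2\) and \(a\geq2c-1\).  For rational \(0<\eps\leq1\), put
\[
 \alpha_\eps=(H_1+\eps H_2)^{c-1}(\eps H_1+H_2)\in N^c(X_a).
\]
Then \(\alpha_\eps\) is big, and
\begin{equation}\label{eq:volume-gap}
 \boxed{\begin{gathered}
 \hvol(\alpha_\eps)\leq2(a+1)\binom na\eps^{a+1/c},\\
 \min\{\mob(\alpha_\eps),\wmob(\alpha_\eps)\}\geq\binom na\eps^a(1+\eps).
 \end{gathered}}
\end{equation}
In particular, both \(\mob/\hvol\) and \(\wmob/\hvol\) are unbounded on the big
cone in \(N^c(X_a)\).
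\end{theorem}

\begin{proof}
By \eqref{eq:incidence-volume}, each factor of \(\alpha_\eps\) has volume
\(\binom na\eps^a(1+\eps)\).  Lemma~\ref{lem:lower} gives the lower bound, and
with it bigness.

Suppose that \(\phi_*(A^c)\preceq\alpha_\eps\).  Products of nef divisors are
nonnegative on pseudoeffective classes, so
\[
 s_c\leq\alpha_\eps H_1^{a+1}H_2^{a-c}=\eps^{c-1},\qquad
 s'_c\leq\alpha_\eps H_2^{a+1}H_1^{a-c}=\eps.
\]
Proposition~\ref{prop:fibers} now gives
\(A^n\leq(a+1)\binom na\eps^a(\eps^{1-1/c}+\eps^{1/c})\), and
\(\eps^{1-1/c}\leq\eps^{1/c}\).
\end{proof}

\begin{example}[Dimension seven]
The case \(c=2\), \(a=3\) is \eqref{eq:introA}.  Here the order of the upper
bound is exact.  Indeed, \(\eps(H_1+H_2)^2\preceq\alpha_\eps\), and therefore
\[
 70\,\eps^{7/2}\leq\hvol(\alpha_\eps)\leq280\,\eps^{7/2}.
\]
Taking \(\eps=1/64\) and rescaling gives the integral class
\(\alpha=(64H_1+H_2)(H_1+64H_2)\), for which
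\[
 \hvol(\alpha)\leq35\cdot64^4<35\cdot64^3\cdot65\leq\mob(\alpha).
\]
\end{example}

\section{A point count in codimension two}

The other two theorems require upper bounds for \(\mc\).  Lehmann bounds it in
terms of a very ample divisor, in every codimension
\cite[Sections~4 and~5]{Lehmann}.  We need control of the constant, which we
obtain by specializing points to a hyperplane section.

\begin{proposition}[Count in one polarization]\label{prop:horace}
Let \(B\) be very ample on \(X\), and let \(\gamma\) be an effective integral
class of codimension two with \(\gamma B^{n-2}\leq t\vol(B)\).  Then
\begin{equation}\label{eq:horace}
 \mc(\gamma)\leq\frac{n-1}{n!}\bigl(\sqrt{2t}+n\bigr)^n\vol(B).
\end{equation}
\end{proposition}

\begin{proof}
Let \(Y\) be a smooth irreducible variety of dimension \(d\) and degree \(v\) in
projective space.  For \(c\in\{1,2\}\), \(c\leq d\) and real \(u\geq0\), call a
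closed subset of \(Y\) \emph{\((c,u)\)-small} if it is empty, or has pure
codimension \(c\) and degree at most \(vu^c/c!\).  Let \(\psi_c(Y,u)\) be the
least \(b\) such that some \(b\)-tuple lies on no \((c,u)\)-small subset.  A
general \(b\)-tuple then has the same property.  Put \(\psi_c(Y,u)=0\) for
\(u<0\).  We claim that, for \(u\geq0\),
\begin{equation}\label{eq:psi}
 \psi_1(Y,u)\leq v\,\frac{(u+d)^d}{d!},\qquad
 \psi_2(Y,u)\leq(d-1)\,v\,\frac{(u+d)^d}{d!}.
\end{equation}
The second bound, with \(Y=X\) and \(u=\sqrt{2t}\), implies \eqref{eq:horace}.

If \(d=c\), then \(\psi_c(Y,u)\leq vu^c/c!+1\), and the claim holds.  Suppose
\(d>c\), and let \(D\) be a smooth irreducible hyperplane section of \(Y\).  It
also has degree \(v\).

For \(c=1\), choose \(\psi_1(D,u)\) general points of \(D\) and
\(\psi_1(Y,u-1)\) general points of \(Y\setminus D\).  Suppose that a
\((1,u)\)-small set \(Z\) contains all of them.  If \(D\) were not a component of
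\(Z\), then \(Z\cap D\) would be \((1,u)\)-small in \(D\), which is impossible.
So \(D\) is a component and \(u\geq1\).  The other components form a
\((1,u-1)\)-small set through the remaining points, again a contradiction.  Hence
\begin{equation}\label{eq:rec1}
 \psi_1(Y,u)\leq\psi_1(D,u)+\psi_1(Y,u-1).
\end{equation}

For \(c=2\), choose \(\psi_2(D,u)+\psi_1(D,u)\) general points of \(D\) and
\(\psi_2(Y,u-1)\) general points of \(Y\setminus D\).  Suppose that a
\((2,u)\)-small set \(Z\) contains all of them.  Let \(Z_D\) be the union of its
components inside \(D\), and let \(Z'\) be the union of the others.  The set
\(Z'\cap D\) is \((2,u)\)-small in \(D\), so it contains fewer than
\(\psi_2(D,u)\) of the chosen points.  Thus \(Z_D\), which has codimension one in
\(D\), contains at least \(\psi_1(D,u)\) of them, and \(\deg Z_D>vu\).  It
follows that \(u>2\) and
\[
 \deg Z'<v\Bigl(\frac{u^2}2-u\Bigr)<v\,\frac{(u-1)^2}2.
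\]
But \(Z'\) contains the chosen points outside \(D\), a contradiction.  Hence
\begin{equation}\label{eq:rec2}
 \psi_2(Y,u)\leq\psi_2(D,u)+\psi_1(D,u)+\psi_2(Y,u-1).
\end{equation}

Iterate \eqref{eq:rec1} and \eqref{eq:rec2} in \(u\), and apply \eqref{eq:psi} to
\(D\) by induction on \(d\).  Both bounds for \(Y\) then follow from
\[
 \sum_{j=0}^{\lfloor u\rfloor}\frac{(u-j+d-1)^{d-1}}{(d-1)!}
 \leq\int_0^{u+d}\frac{\tau^{d-1}}{(d-1)!}\,d\tau=\frac{(u+d)^d}{d!}.\qedhere
\]
\end{proof}

On a flag variety the polarization may be taken to be any real nef class.

\begin{corollary}[Real polarizations]\label{cor:real}
Let \(X\) be a flag variety and \(H=H_1+\dots+H_m\).  If \(\gamma\) is an
effective integral class with \(\gamma\preceq B^2\) for a nef \(\R\)-class \(B\),
then for every \(\lambda>0\),
\begin{equation}\label{eq:real}
 \mc(\gamma)\leq\frac{n-1}{n!}\Bigl(\sqrt2+\frac n\lambda\Bigr)^n
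 \vol(B+\lambda H).
\end{equation}
\end{corollary}

\begin{proof}
Write \(B=\sum x_iH_i\) and put \(B'=\sum(\lfloor x_i/\lambda\rfloor+1)H_i\).
Then \(B'\) is very ample, and both \(\lambda B'-B\) and
\(B+\lambda H-\lambda B'\) are nef.  Therefore
\(\gamma (B')^{n-2}\leq\lambda^2\vol(B')\) and
\(\lambda^n\vol(B')\leq\vol(B+\lambda H)\).  Apply
Proposition~\ref{prop:horace} to \(B'\) with \(t=\lambda^2\).
\end{proof}

\section{A big class with many Zariski decompositions}

Let \(X=\PP^5\times\PP^2\), with hyperplane classes \(H_1\) and \(H_2\) from the
first and second factors.  Thus \(\vol(xH_1+yH_2)=21x^5y^2\).  The
pseudoeffective cone in \(N^2(X)\) is spanned by the basis
\(H_1^2,H_1H_2,H_2^2\).  For \(s>0\), the class
\[
 \beta_s=H_1^2+H_1H_2+sH_2^2
\]
is big and movable.

\begin{theorem}[Non-uniqueness]\label{thm:zariski}
There is an integer \(R\) such that
\begin{equation}\label{eq:constant}
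 \boxed{\mob(\beta_s)=\mob(\beta_R)\qquad\text{for all }s\geq R.}
\end{equation}
Consequently, for \(s>R\), each of the expressions
\[
 \beta_s=\beta_r+(s-r)H_2^2,\qquad R\leq r\leq s,
\]
is a Zariski decomposition of the big class \(\beta_s\).
\end{theorem}

\begin{proof}
Corollary~\ref{cor:real}, with \(\lambda=1\), gives an absolute constant \(C\)
such that
\begin{equation}\label{eq:C}
 \gamma\preceq(xH_1+yH_2)^2,\quad x,y\geq1
 \quad\Longrightarrow\quad 7!\,\mc(\gamma)\leq Cx^5y^2
\end{equation}
for effective integral \(\gamma\).  Fix an integer \(R\geq\max\{C^2,2\}\) and put
\(\mu=\mob(\beta_R)\).  Since \(\beta_R\succeq\frac12(H_1+H_2)^2\),
Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:mu}
 \mu\geq21\cdot2^{-7/2}>1.
\end{equation}
By monotonicity, it suffices to prove \(\mob(\beta_s)\leq\mu\) for integers
\(s\geq R\).

Let \(Z\) be an irreducible subvariety of class \(uH_1^2+wH_1H_2+zH_2^2\).  The
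coefficients are the degrees \(ZH_1^3H_2^2\), \(ZH_1^4H_2\) and \(ZH_1^5\), so
\eqref{eq:KT} on \(Z\) gives
\[
 uz\leq w^2.
\]
Call \(Z\) \emph{steep} if \(z>Rw\).  In that case \(u\leq w/R\).  For a steep
\(Z\) with \(u\geq1\), apply \eqref{eq:C} with \(x=\sqrt u\) and
\(y=w/\sqrt u\).  For a steep \(Z\) with \(u=0\), apply it with \(x=1\) and
\(y=w+\sqrt z\).  In either case,
\begin{equation}\label{eq:steep}
 7!\,\mc([Z])\leq Cu^{3/2}w^2+2C(w^2+z).
\end{equation}

Now take an effective cycle of class \(M\beta_s\), and list its components with
repetition.  Let \(U\) and \(W\) be the sums of the coefficients \(u\) and \(w\)
over the steep components.  Then \(U\leq W/R\leq M/R\).  By \eqref{eq:steep}, the
sum of \(7!\,\mc([Z])\) over the steep components is at most
\[
 CU^{3/2}M^2+2C(M^2+sM)\leq UM^{5/2}+O(M^2).
\]
The sum of the other components has coefficient \(M-U\) on \(H_1^2\), coefficient
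\(M-W\) on \(H_1H_2\), and coefficient at most \(R(M-W)\) on \(H_2^2\).  As
\(U\leq W\), its class is \(\preceq(M-U)\beta_R\).

Apply Lemma~\ref{lem:split}, treating each steep component as one part and all
the other components together as one more part.  For some integer
\(U=U(M)\in[0,M/R]\), we obtain
\begin{align*}
 7!\,\mc(M\beta_s)
 &\leq7!\,\mc\bigl((M-U)\beta_R\bigr)+UM^{5/2}+O(M^2)\\
 &\leq\mu(M-U)^{7/2}+UM^{5/2}+o(M^{7/2})\\
 &\leq\mu M^{7/2}-(\mu-1)UM^{5/2}+o(M^{7/2}).
\end{align*}
The second line uses the definition of \(\mu\) and \(M-U\geq M/2\).  By
\eqref{eq:mu}, it follows that \(\mob(\beta_s)\leq\mu\).
\end{proof}

The negative part \(H_2^2\) is the class of a fiber of \(X\to\PP^2\).  So the
negative part of a big class can be represented by a member of a family without
base points.

\section{Irreducible classes on partial flag varieties}

Fix integers \(m\geq3\) and \(L\geq2\), and put
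\[
 r_i=L+4(i-1)\quad(1\leq i\leq m),\qquad N=2L+4(m-1).
\]
Let \(X=\Fl(r_1,\dots,r_m;N)\) be the variety of flags
\(V_1\subset\dots\subset V_m\subset\C^N\) with \(\dim V_i=r_i\).  The class
\(H_i\) is pulled back from the Pl\"ucker class of \(\Gr(r_i,N)\).  The fibers of
\(X\to\Gr(r_i,N)\) have dimension \(a_i=n-r_i(N-r_i)\), and
\begin{equation}\label{eq:dimensions}
 n=L^2+8(m-1)L+16\binom{m-1}2,\qquad
 a:=\max_ia_i=4(m-1)L+16\binom{m-1}2.
\end{equation}

Fix a complete flag \(E_\bullet\).  Keeping \(V_j=E_{r_j}\) for \(j\neq i\) and
moving only \(V_i\) defines a line and two planes:
\begin{align*}
 \ell_i&=\{E_{r_i-1}\subset V_i\subset E_{r_i+1}\},\\
 P_i^+&=\{E_{r_i-1}\subset V_i\subset E_{r_i+2}\},\qquad
 P_i^-=\{E_{r_i-2}\subset V_i\subset E_{r_i+1}\}.
\end{align*}
Because \(r_{i+1}-r_i=4\), these motions are independent for different indices.
Their products over distinct indices are therefore subvarieties of \(X\).  Put
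\(Q_{ij}=\ell_i\times\ell_j\).

Schubert surfaces correspond to permutations of length two whose descents lie in
\(\{r_1,\dots,r_m\}\).  These are \(s_{r_i\pm1}s_{r_i}\) and \(s_{r_i}s_{r_j}\).
Thus the \(P_i^\pm\) and the \(Q_{ij}\) are all the Schubert surfaces, and there
are \(m(m+3)/2\) of them.  For \(B=\sum x_iH_i\),
\begin{equation}\label{eq:degrees}
 B^2\cdot P_i^\pm=x_i^2,\qquad B^2\cdot Q_{ij}=2x_ix_j.
\end{equation}

The following lemma uses a familiar device, the Hodge index theorem on the
intersection with a general translate; compare \cite{Debarre,NPerrin}.

\begin{lemma}[Hodge inequalities]\label{lem:hodge}
Let \(Z\subset X\) be irreducible of codimension two.  For distinct \(i,j,l\) and
any signs \(\sigma,\tau\),
\begin{align}
 (Z\cdot P_i^\sigma)(Z\cdot P_j^\tau)&\leq(Z\cdot Q_{ij})^2,\label{eq:hodge1}\\
 2(Z\cdot P_i^\sigma)(Z\cdot Q_{jl})&\leq(Z\cdot Q_{ij}+Z\cdot Q_{il})^2.
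 \label{eq:hodge2}
\end{align}
\end{lemma}

\begin{proof}
Let \(S\subset X\) be a smooth irreducible fourfold, and let \(G=GL_N(\C)\).  The
action map \(G\times S\to X\) is a fiber bundle.  Its fibers are irreducible,
being bundles over \(S\) whose fibers are cosets of a parabolic subgroup.  Hence
\[
 I=\{(g,p)\in G\times S:\ gp\in Z\}
\]
is irreducible.  The fiber of \(I\to G\) over \(g\) is \(S\cap g^{-1}Z\).  For
general \(g\), it is either empty or a generically transverse intersection of
pure dimension two \cite{Kleiman}.  As \(I\) is irreducible, monodromy permutes
its components transitively, so they all have the same class in \(S\).  Thus
\([Z]|_S\) is a nonnegative multiple of the class of an irreducible surface.  By
\eqref{eq:KT}, nef classes \(h,h'\) on \(S\) satisfy
\[
 ([Z]|_S\cdot h^2)\,([Z]|_S\cdot h'^2)\leq([Z]|_S\cdot hh')^2.
\]
For \eqref{eq:hodge1}, take \(S=P_i^\sigma\times P_j^\tau\), \(h=H_i\) and
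\(h'=H_j\).  For \eqref{eq:hodge2}, take
\(S=P_i^\sigma\times\ell_j\times\ell_l\), \(h=H_i\) and \(h'=H_j+H_l\).  In the
latter case \(h^2\), \(h'^2\) and \(hh'\) push forward to \(Q_{jl}\),
\(2P_i^\sigma\) and \(Q_{ij}+Q_{il}\), respectively.
\end{proof}

For \(x>0\), define the ample class
\begin{equation}\label{eq:Ai}
 A_i(x)=xH_i+x^{-1}\sum_{j\neq i}H_j.
\end{equation}
These \(m\) curves of polarizations suffice to measure all irreducible
subvarieties.

\begin{proposition}[Adapted polarization]\label{prop:adapted}
Let \(Z\) be irreducible of codimension two, and let \(q>0\) satisfy
\(Z\cdot Q_{jl}\leq q\) for all \(j\neq l\).  Choose \(i,\sigma\) maximizing
\(Z\cdot P_i^\sigma\), and define \(y\geq1\) by
\(y^2=\max\{1,(Z\cdot P_i^\sigma)/q\}\).  Then
\[
 [Z]\preceq q\,A_i(y)^2.
\]
\end{proposition}

\begin{proof}
For distinct \(j,l\neq i\), formula \eqref{eq:degrees} shows that
\(qA_i(y)^2\) has degrees
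\[
 qy^2,\qquad qy^{-2},\qquad2q,\qquad2qy^{-2}
\]
on \(P_i^\pm\), \(P_j^\pm\), \(Q_{ij}\) and \(Q_{jl}\), respectively.  We must
check that the degrees of \(Z\) are no larger.  If \(y=1\), all degrees of \(Z\)
are at most \(q\), and we are done.  If \(y>1\), then
\(Z\cdot P_i^\sigma=qy^2\).  The first and third comparisons hold by the choice
of \(i,\sigma\) and \(q\).  The second follows from \eqref{eq:hodge1}, and the
fourth from \eqref{eq:hodge2}.
\end{proof}

\section{The failure of log concavity}

Keep the notation of the preceding section, and take \(L\) so large that
\(n>2a\).  The class \(H_i^k\) vanishes for \(k>n-a_i\), while
\(\sum_{j\neq i}H_j\) is ample on the fibers of \(X\to\Gr(r_i,N)\).  Expanding
\eqref{eq:Ai} therefore gives
\begin{equation}\label{eq:growth}
 \vol(A_i(x))\sim\kappa_i\,x^{n-2a_i}\qquad(x\to\infty),
 \qquad\kappa_i>0.
\end{equation}
For a large number \(v\), let \(x_i\) be the least positive integer with
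\(\vol(A_i(x_i))\geq v\).  As \(v\to\infty\), we have \(x_i\to\infty\) and
\(\kappa_ix_i^{n-2a_i}\sim v\).  Put
\[
 \alpha_i=A_i(x_i)^2,\qquad\alpha=\alpha_1+\dots+\alpha_m.
\]
Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:lowerC}
 \mob(\alpha_i)\geq v,\qquad\wmob(\alpha)\geq m^{n/2}v.
\end{equation}

\begin{proposition}[Mobility of the sum]\label{prop:sum}
With \(X\) fixed,
\begin{equation}\label{eq:K}
 \limsup_{v\to\infty}\frac{\mob(\alpha)}v\leq
 K:=\frac{m(m+3)}2\,(n-1)\,2^{n/2}\,4^{a}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:degrees},
\[
 p_i:=\alpha\cdot P_i^\pm=x_i^2+\sum_{j\neq i}x_j^{-2},\qquad
 \alpha\cdot Q_{ij}=4+2\sum_{l\neq i,j}x_l^{-2}.
\]
Let \(q=\max\alpha\cdot Q_{ij}\).  Then \(p_i\sim x_i^2\) and \(q\to4\), so we may
assume \(p_i\geq q\).  Consider the compact set of ample classes
\[
 \mathcal K=\bigl\{\sqrt q\,A_i(y):\ 1\leq i\leq m,\ 1\leq y\leq\sqrt{p_i/q}\bigr\},
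 \qquad\Lambda=\max_{B\in\mathcal K}\vol(B).
\]
By \eqref{eq:growth}, the largest volume for a given \(i\) is asymptotic to
\[
 q^{n/2}\kappa_i(p_i/q)^{(n-2a_i)/2}\sim4^{a_i}v.
\]
Hence \(\Lambda\sim4^av\).  It remains to prove, for fixed \(v\), that
\begin{equation}\label{eq:fixedv}
 \mob(\alpha)\leq\frac{m(m+3)}2\,(n-1)\,2^{n/2}\Lambda.
\end{equation}

Let \(M\) run through the multiples of a fixed integer that makes \(\alpha\)
integral.  By Lemma~\ref{lem:split}, there are irreducible subvarieties
\(Z_1,\dots,Z_k\), not necessarily distinct, such that
\[
 \sum_j[Z_j]=M\alpha,\qquad\mc(M\alpha)\leq\sum_j\mc([Z_j]).
\]
Each \(Z_j\) has degree at least one, so \(k=O(M)\).  Put
\[
 \theta_j=\max_S\frac{Z_j\cdot S}{\alpha\cdot S}>0,
\]
where \(S\) runs over the Schubert surfaces.  For each \(S\), these ratios are
nonnegative and sum over \(j\) to \(M\).  Therefore
\begin{equation}\label{eq:shares}
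 \sum_j\theta_j^{n/2}
 \leq\sum_S\sum_j\Bigl(\frac{Z_j\cdot S}{\alpha\cdot S}\Bigr)^{n/2}
 \leq\frac{m(m+3)}2\,M^{n/2}.
\end{equation}

The degrees of \(Z_j\) are at most \(\theta_jq\) on the quadrics and at most
\(\theta_jp_i\) on \(P_i^\pm\).  Proposition~\ref{prop:adapted}, applied with
\(\theta_jq\) in place of \(q\), gives \(B_j\in\mathcal K\) with
\([Z_j]\preceq\theta_jB_j^2\).

Fix \(\lambda,\delta>0\).  Since \(\mathcal K\) is compact and consists of ample
classes, \(\delta\sqrt\theta B-\lambda H\) is nef for all \(B\in\mathcal K\) once
\(\theta\) is large.  Hence there is a constant \(C_0\) such that
\[
 \vol(\sqrt\theta B+\lambda H)\leq(1+\delta)^n\theta^{n/2}\Lambda+C_0
 \qquad(\theta>0,\ B\in\mathcal K).
\]
Apply Corollary~\ref{cor:real} to each \([Z_j]\) with the polarization
\(\sqrt{\theta_j}B_j\), and sum using \eqref{eq:shares}:
\[
 n!\,\mc(M\alpha)\leq(n-1)\Bigl(\sqrt2+\frac n\lambda\Bigr)^n
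 (1+\delta)^n\,\frac{m(m+3)}2\,\Lambda M^{n/2}+O(M).
\]
Let \(M\to\infty\), and then \(\lambda\to\infty\) and \(\delta\to0\).  This
proves \eqref{eq:fixedv}.
\end{proof}

\begin{theorem}[Mobility is not log concave]\label{thm:concavity}
For every \(m\geq3\) and \(\eta>0\), there are a partial flag variety \(X\), of
some dimension \(n\), and squares of ample \(\R\)-classes
\(\alpha_1,\dots,\alpha_m\in N^2(X)\) such that
\begin{equation}\label{eq:concavity}
 \boxed{\mob(\alpha_i)\geq1,\qquad
 \mob\Bigl(\sum\alpha_i\Bigr)^{2/n}\leq2+\eta,\qquad
 \wmob\Bigl(\sum\alpha_i\Bigr)^{2/n}\geq m.}
\end{equation}
If \(\eta<1\), then \eqref{eq:logconcave} fails for a pair of big classes on
\(X\), and \(\mob\neq\wmob\) on \(N^2(X)\).
\end{theorem}

\begin{proof}
Fix \(m\) and let \(L\to\infty\).  By \eqref{eq:dimensions}, \(n\sim L^2\) and
\(a=O(L)\), so \(K^{2/n}\to2\).  Choose \(L\) with \(n>2a\) and
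\(K^{2/n}<2+\eta\).  By Proposition~\ref{prop:sum}, we can then choose \(v\) with
\(\mob(\alpha)\leq(2+\eta)^{n/2}v\).  Multiply all the classes by \(v^{-2/n}\) and
use \eqref{eq:lowerC} to obtain \eqref{eq:concavity}.

If \eqref{eq:logconcave} held for each pair
\((\alpha_1+\dots+\alpha_{j-1},\alpha_j)\), we would have
\(\mob(\sum\alpha_i)^{2/n}\geq m\).  For \(\eta<1\), this contradicts
\eqref{eq:concavity}.
\end{proof}

\begin{example}[An explicit variety]
Take \(m=3\) and \(L=50\), so that \(X=\Fl(50,54,58;108)\), \(n=3316\) and
\(a=416\).  Then
\[
 K=9\cdot3315\cdot2^{1658}\cdot4^{416}<2^{2505}<3^{1658}=3^{n/2}.
\]
Thus mobility is not log concave on \(N^2(X)\).
\end{example}

The same classes show that \(\hvol\) is not log concave, because
\(\hvol(\alpha_i)\geq1\) by definition and \(\hvol\leq\mob\).  Moreover, \(m\) is
arbitrary in \eqref{eq:concavity}.  Hence there is no absolute constant \(C\) such
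that mobility always lies within a factor \(C^n\) of a function satisfying
\eqref{eq:logconcave}.

\section{Conclusion}

Theorem~\ref{thm:volume} shows that the powers \(A^c\) of nef classes on
birational models do not determine mobility, even up to a constant: mixed
products already do better.  Theorem~\ref{thm:concavity} restricts the possible
repairs.  Any formula of the form
\(\inf_\xi(\alpha\cdot\xi/f(\xi))^{n/c}\), with \(\xi\) ranging over nef classes
and \(f>0\), satisfies \eqref{eq:logconcave}.  Polar transforms of the kind used
for curves therefore cannot compute mobility in general.
Theorem~\ref{thm:zariski} shows that mobility does not determine the positive
part of a big class.

None of the examples bears on the conjectural equality \(\mob(A^c)=A^n\) for an
ample class \(A\).  We also leave open whether \(\mob=\hvol\) for surfaces in
fourfolds, in which dimension log concavity first fails, and whether
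\(\wmob\) has a formula in terms of sums of mixed complete intersections.

\end{document}
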